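\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\title{A complete intersection theorem for dense multi-part families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is \emph{$t$-intersecting} if any two of its members share at least $t$ elements. The complete intersection theorem of Ahlswede and Khachatrian identifies the largest such families of $k$-sets. Kwan, Sudakov and Vieira asked for its analogue when the ground set is split into parts and each member takes a prescribed number of elements from each part. We solve this problem exactly when the parameters are large and of the same order of magnitude, for arbitrary densities in the parts: every extremal family consists of the sets containing at least $t+r$ elements of a fixed $(t+2r)$-set. Equivalently, in this range Hamming balls solve the isodiametric problem in products of Johnson graphs. The main new tool is an entropy inequality for couplings, which takes the place of shifting between parts.
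\end{abstract}

\section{Introduction}

A family $\F$ is \emph{$t$-intersecting} if $|A\cap B|\ge t$ for all $A,B\in\F$. Erd\H os, Ko and Rado~\cite{EKR} proved that, for $n$ large in terms of $k$, the largest $t$-intersecting subfamilies of $\binom{[n]}k$ are the \emph{stars}, which consist of all sets containing $t$ fixed elements. Frankl~\cite{Fra78} and Wilson~\cite{Wil} found the exact range in which stars are optimal. For smaller $n$ one can do better by fixing $t+2r$ elements and taking all sets that contain at least $t+r$ of them. Frankl conjectured that one of these families is always extremal. After progress by Frankl and F\"uredi~\cite{FF}, this was proved by Ahlswede and Khachatrian~\cite{AK97}, and it is now known as the complete intersection theorem.

\subsection{Multi-part $t$-intersecting families}

Let $X$ be the disjoint union of parts $X_1,\dots,X_p$ of sizes $n_1,\dots,n_p$, and write $A_s=A\cap X_s$ for $A\subseteq X$. Given $k_1,\dots,k_p$, put
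\[
\Omega=\{A\subseteq X:|A_s|=k_s\text{ for all }s\},\qquad n=\sum_s n_s,\qquad k=\sum_s k_s .
\]
Let $M$ be the maximum size of a $t$-intersecting subfamily of $\Omega$. Taking complements inside one part preserves all the distances $|A\sd B|$. So, at the price of changing $t$, we may assume that $k_s\le n_s/2$ for every $s$.

Frankl~\cite{Fra96} determined $M$ for $t=1$. The case where all $k_s=1$ and the $n_s$ are equal was settled by Ahlswede and Khachatrian~\cite{AK98} and by Frankl and Tokushige~\cite{FT}. Ahlswede, Aydinian and Khachatrian~\cite{AAK} solved a variant in which the intersection condition refers to individual parts, and there the extremal families are products. Kwan, Sudakov and Vieira~\cite{KSV} proved a multi-part Hilton--Milner theorem for large parts, recently extended to all $n_s>2k_s$ by Wang, Wu and Zhang~\cite{WWZ}. They closed their paper by asking for a multi-part complete intersection theorem, and suggested that the answer might go beyond products. Subsequent work on this question has concerned stars. Yao, Lv and Wang~\cite{YLW} showed that stars are extremal if $n_s>2(t+1)pk_s^2$ for all $s$. Yao, Cao and Wang~\cite{YCW} weakened this to $n_s\ge 3ptk_s$, and noted that a complete intersection theorem remained open.

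For $T\subseteq X$, define the \emph{Frankl family}
\[
\F_T=\{A\in\Omega:2|A\cap T|\ge |T|+t\}=\{A\in\Omega:|A\sd T|\le k-t\}.
\]
It is $t$-intersecting. Our main theorem says that these are the only extremal families when all the parameters are linear in $n$.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is $n_0$ such that the following holds for $n\ge n_0$. Suppose that
\begin{equation}\label{eq:hyp}
\eps n\le k_s\le n_s/2\quad\text{for all }s,\qquad\text{and}\qquad \eps n\le t\le k-\eps n .
\end{equation}
Then every $t$-intersecting subfamily of $\Omega$ of maximum size is equal to $\F_T$ for some $T$ with $|T|\equiv t\pmod 2$. In particular,
\[
M=\max_{m_1,\dots,m_p}\ \sum_{2\sum_s a_s\ge t+\sum_s m_s}\ \prod_s\binom{m_s}{a_s}\binom{n_s-m_s}{k_s-a_s}.
\]
\end{thm}

We can also say how an optimal $T$ is divided among the parts. Write $x^+=\max(x,0)$, and let $h$ be the binary entropy function (all logarithms are natural). Define $\rho$ by
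\[
\sum_s (k_s-\rho n_s)^+=t,
\]
and put
\[
\rho_s=\min(\rho,k_s/n_s),\qquad t_s=k_s-\rho_sn_s,\qquad m_s^*=\frac{t_s}{1-2\rho_s},\qquad \Phi=\sum_s n_sh(\rho_s).
\]

\begin{prop}\label{prop:loc}
Under \eqref{eq:hyp} we have $\log M=\Phi+O_\eps(\log n)$. If $|\F_T|\ge M/2$, then $|T_s|=m_s^*+O_\eps(\sqrt{n\log n})$ for every $s$.
\end{prop}

For example, take $n_1=n_2=N$, $k_1=0.5N$, $k_2=0.4N$ and $t=0.3N$. Then $\rho=0.3$, and $T$ has about $N/2$ elements in the first part and $N/4$ in the second. The extremal families are therefore neither stars nor products.

With the distance $|A\sd B|/2$, the set $\Omega$ is a Cartesian product of Johnson graphs. Taking complements where necessary, we can restate Theorem~\ref{thm:main} as follows.

\begin{cor}
Let $n$ be large in terms of $\eps$, and let $\eps n\le k_s\le n_s-\eps n$ for all $s$. If $\eps n\le d\le\operatorname{diam}\Omega-\eps n$, then every largest subset of $\Omega$ of diameter at most $d$ has the form $\{A\in\Omega:|A\sd T|\le d\}$.
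\end{cor}

The proof in~\cite{AK97} relies on a single shifting order on the whole ground set. No such order exists here, since moving an element to another part takes a set out of $\Omega$. We use shifting inside the parts only to show that most pairs of sets have their intersection decided in a small window. In this window we let $T$ be the set of elements lying in most members of the family. An entropy inequality, proved in Section~\ref{sec:entropy}, then shows that a maximum family agrees with $\F_T$ up to a proportion $O(\exp(-n^{0.79}))$. A large deviation argument removes the remaining error. Section~\ref{sec:shifting} contains the facts about shifting, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Two inequalities for relative entropy}\label{sec:entropy}

We write $D(\alpha\|\nu)$ for the relative entropy of two distributions, and $D(a\|\sigma)$ for that of the Bernoulli distributions with means $a$ and $\sigma$. Note that
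\begin{equation}\label{eq:tangent}
h(a)=h(\sigma)+(a-\sigma)\log\frac{1-\sigma}{\sigma}-D(a\|\sigma).
\end{equation}

Let $\nu$ be the $\rho$-biased product measure, with $\rho<1/2$, and let $\lambda=\log\frac{1-\rho}\rho$. Coupling one coordinate at a time, in the manner of Marton~\cite{Mar}, shows that two copies $R,R'$ of any distribution $\alpha$ can be coupled so that $\lambda\E|R\cap R'|\le D(\alpha\|\nu)$. This is sharp when $\alpha$ is obtained from $\nu$ by complementing some coordinates. Our key lemma gains a constant factor once this possibility is excluded, and it tolerates a small dependence between the coordinates of $\nu$.

\begin{lem}\label{lem:coupling}
Let $0<\rho'<\rho<1/2$ and $\lambda=\log\frac{1-\rho}\rho$. There is $c>0$ with the following property. Let $\alpha,\nu$ be distributions of a random subset $R$ of a finite set $J$, where $\nu$ has full support. Suppose that each $x\in J$ satisfies one of these conditions:
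\begin{itemize}
\item[(i)] $\nu(x\in R\mid R\setminus\{x\})\le\rho'$ always;
\item[(ii)] $\nu(x\in R\mid R\setminus\{x\})\le\rho+c$ always, and $\alpha(x\in R)\le 1/2+c$.
\end{itemize}
Then there is a coupling $(R,R')$ of two copies of $\alpha$ with $\lambda\,\E|R\cap R'|\le(1-c)D(\alpha\|\nu)$.
\end{lem}

\begin{proof}
We first study one coordinate. Let $D_\sigma(a)=D(a\|\sigma)$ for $a\ge\sigma$, and $D_\sigma(a)=0$ otherwise. For $0<\kappa\le1$ and $a,b\in[0,1]$, define
\[
q(a,b)=\max\Bigl\{0,\ a+b-1,\ ab-\kappa\sqrt{a(1-a)b(1-b)}\Bigr\},\qquad
S(a,b)=D_\rho(a)+D_\rho(b)-2\lambda q(a,b).
\]
Then $q$ vanishes outside the compact set $U=\{ab\ge\kappa^2(1-a)(1-b)\}$.

For $\kappa=1$ we have $q=(a+b-1)^+$ and $U=\{a+b\ge1\}$. Since $D(a\|\rho)=D(a\|1-\rho)+(2a-1)\lambda$, we have $D_\rho(a)\ge(2a-1)\lambda$, with equality only at $a=1-\rho$. Hence $S>0$ on $U$, except that $S(1-\rho,1-\rho)=0$. In a fixed neighbourhood of this exceptional point, $q=a+b-1$ for all $\kappa$ near $1$. By compactness we can therefore fix $\kappa<1$ for which the same statement about $S$ holds, and for which $\max(a,b)>\rho$ on $U$.

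On $U$ we have $D_{\rho'}(a)+D_{\rho'}(b)>2\lambda q(a,b)$. So for small $c$, and all $a,b$,
\begin{equation}\label{eq:sub}
2\lambda q(a,b)\le(1-c)\bigl(D_{\rho'}(a)+D_{\rho'}(b)\bigr).
\end{equation}
Next fix $\tau\in(1/2,1-\rho)$, and let $G(a)$ be the indicator of $a\ge\tau$. We have $S\ge0$ everywhere. By compactness, there is $\beta>0$ such that $S(a,b)\ge2\beta$ whenever $G(a)\ne G(b)$, and also whenever $(a,b)\in U$ and $G(a)=G(b)=0$. As $c\to0$, the function $(1-c)D_{\rho+c}$ tends uniformly to $D_\rho$. So for any given $\beta'>0$, if $c$ is small enough then
\begin{equation}\label{eq:crit}
2\lambda q(a,b)\le(1-c)\bigl(D_{\rho+c}(a)+D_{\rho+c}(b)\bigr)+\beta'G(a)G(b)-\beta\bigl(G(a)-G(b)\bigr)^2 .
\end{equation}

Now order $J$, and generate $R$ and $R'$ together, one coordinate at a time. Let $a_x$ be the conditional probability under $\alpha$ that $x\in R$, given the earlier coordinates of $R$. Define $b_x$ in the same way for $R'$. Given everything so far, put $x$ in $R$ with probability $a_x$, in $R'$ with probability $b_x$, and in both with probability $q(a_x,b_x)$. This is possible because $(a+b-1)^+\le q(a,b)\le ab$, and both sets have law $\alpha$.

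We claim that every function $f$ satisfies
\begin{equation}\label{eq:corr}
\operatorname{Cov}(f(R),f(R'))\le\kappa\operatorname{Var}f(R).
\end{equation}
(This is an adaptive form of Witsenhausen's tensorization of maximal correlation~\cite{Wit}.) Given the joint past, the future of $R$ is distributed according to $\alpha$ conditioned on the past of $R$ alone. So the Doob martingale of $f(R)$ in the joint filtration has increments $\gamma_x(\mathbf 1_{x\in R}-a_x)$, with $\gamma_x$ determined by the past. Similarly, that of $f(R')$ has increments $\gamma'_x(\mathbf 1_{x\in R'}-b_x)$. The covariance is then
\[
\sum_x\E\bigl[\gamma_x\gamma_x'(q(a_x,b_x)-a_xb_x)\bigr]\le\kappa\sum_x\E\Bigl[|\gamma_x\gamma'_x|\sqrt{a_x(1-a_x)b_x(1-b_x)}\Bigr],
\]
and \eqref{eq:corr} follows by Cauchy--Schwarz.

If $x$ satisfies (ii), then $\E G(a_x)\le(1/2+c)/\tau\le1-\zeta$, where $\zeta>0$ depends only on $\tau$ provided $c$ is small. Applying \eqref{eq:corr} to the function $G(a_x)$ of $R$ gives
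\[
\E\bigl(G(a_x)-G(b_x)\bigr)^2\ge2(1-\kappa)\operatorname{Var}G(a_x)\ge2(1-\kappa)\zeta\,\E G(a_x).
\]
Choose $\beta'=2(1-\kappa)\zeta\beta$. Then the last two terms of \eqref{eq:crit}, evaluated at $(a_x,b_x)$, have non-positive total expectation. Set $\sigma_x=\rho'$ in case (i) and $\sigma_x=\rho+c$ in case (ii). Summing \eqref{eq:sub} and \eqref{eq:crit} over $x$, we obtain
\[
\lambda\,\E|R\cap R'|\le(1-c)\sum_x\E D_{\sigma_x}(a_x).
\]
Under $\nu$, the probability that $x\in R$ given the earlier coordinates is at most $\sigma_x$. So the last sum is at most $D(\alpha\|\nu)$, by the chain rule.
\end{proof}

The second inequality will be used for the large deviation argument.

\begin{lem}\label{lem:partner}
For every $\eps>0$ there is $c>0$ such that the following holds. Let $\eps\le\sigma\le\rho\le1/2-\eps$ and $w=\rho/(1-\rho)$. For $\theta,b\in[0,1]$, put $a=\sigma-\theta\frac{\sigma}{1-\sigma}(b-\sigma)$. Then
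\[
D(a\|\sigma)+2\,\frac{1+\theta w}{1-\theta w}\log(1/w)\,(a+b-1)^+\le(1-c)D(b\|\sigma).
\]
\end{lem}

\begin{proof}
The coefficient of $(a+b-1)^+$ is decreasing in $w$, since $2\theta w\log(1/w)\le1-w^2\le1-\theta^2w^2$. So we may assume $\rho=\sigma$. The left side divided by $D(b\|\sigma)$ extends continuously to $b=\sigma$, with value $\theta^2w^2<1$. By compactness it suffices to show that this ratio is less than $1$ for $b\ne\sigma$.

Suppose first that $a+b\le1$. The channel which sends $1$ to $0$, and sends $0$ to $1$ with probability $w$, fixes the mean $\sigma$ and takes the mean $b$ to $w(1-b)$. The output $0$ can come from either input, so the data processing inequality is strict: $D(w(1-b)\|\sigma)<D(b\|\sigma)$. As $a$ lies between $\sigma$ and $w(1-b)$, we are done.

Now suppose that $z=a+b-1>0$, so that $0<a\le\sigma<b$. Put $\delta=1-2\sigma$, $\gamma=1-2a\ge\delta$ and $\lambda=\log(1/w)$. Then $b-a=z+\gamma$ and $\frac{1+\theta w}{1-\theta w}=\frac{z+\gamma}{z+\delta}$. By concavity of $h$ and convexity of $\log\frac{1+x}{1-x}$ on $[0,1)$,
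\[
h(a)-h(b)=h(a)-h(a-z)\ge z\log\frac{1+\gamma}{1-\gamma}\ge\lambda z\,\frac\gamma\delta\ge\lambda z\,\frac{z+\gamma}{z+\delta}.
\]
Also $b-a>z\frac{z+\gamma}{z+\delta}$. By \eqref{eq:tangent},
\[
D(b\|\sigma)-D(a\|\sigma)=h(a)-h(b)+\lambda(b-a)>2\lambda z\,\frac{z+\gamma}{z+\delta}.\qedhere
\]
\end{proof}

\section{Shifted multi-part families}\label{sec:shifting}

From now on we assume \eqref{eq:hyp}, we take $n$ large, and implicit constants may depend on $\eps$. Then $p\le1/\eps$, and $\eps\le\rho_s\le\rho\le1/2-\eps$. Also $\sum_st_s=t$ and $m_s^*\le k_s$, and if $\rho_s<\rho$ then $t_s=m_s^*=0$. We may number the parts so that $m_1^*=\Omega(n)$. Put
\[
w=\frac\rho{1-\rho},\qquad w_s=\frac{\rho_s}{1-\rho_s},\qquad\lambda=\log(1/w),\qquad\lambda_s=\log(1/w_s).
\]

Identify $X_s$ with $[n_s]$. For $i<j$ in the same part, the \emph{shift} $S_{ij}$ replaces $j$ by $i$ in each member of $\F$ that contains $j$ but not $i$, unless the resulting set is already in $\F$. Shifts preserve size and the $t$-intersecting property, and repeated shifting leads to a \emph{shifted} family, meaning one that is fixed by all shifts (see~\cite{Fra87,KSV}). A \emph{box} is a set $I$ such that each $I_s$ is an initial segment of $X_s$. If $T$ is a box then $\F_T$ is shifted. We need the multi-part form of a standard fact~\cite{Fra87}.

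\begin{lem}\label{lem:box}
If $\F$ is shifted and $t$-intersecting and $A,B\in\F$, then
\[
\sum_s\max_{0\le i\le n_s}\bigl(|A_s\cap[i]|+|B_s\cap[i]|-i\bigr)\ge t.
\]
\end{lem}

\begin{proof}
Take a counterexample with $|A\cap B|$ minimal. Let $i_s$ be the largest element of $A_s\cap B_s$, or $0$ if there is none. If $[i_s]\subseteq A_s\cup B_s$ for all $s$, then the choice $i=i_s$ shows that the sum is at least $|A\cap B|\ge t$. Otherwise, for some $s$ there is a largest $j<i_s$ outside $A_s\cup B_s$. Replace $i_s$ by $j$ in $A$. This increases the bracket by one for $j\le i<i_s$, where it was smaller than at $i_s$, so the maximum is unchanged. We obtain a counterexample with a smaller intersection.
\end{proof}

Let $f_s(i)=t_s-(1-2\rho_s)|i-m_s^*|$. Say that $A\in\Omega$ is \emph{$\Delta$-typical} if $2|A_s\cap[i]|-i$ is within $\Delta$ of $f_s(i)$ for all $s$ and all $0\le i\le n_s$. The next lemma is a version of Frankl's random walk method~\cite{Fra78}.

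\begin{lem}\label{lem:typical}
A shifted $t$-intersecting family has at most $n^{O(1)}e^{\Phi}$ members, and at most $n^{O(1)}e^{\Phi-\Omega(\Delta^2/n)}$ of them fail to be $\Delta$-typical.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:box} with $A=B$, we can assign to each member $A$ a box $I$ for which the numbers $H_s=2|A\cap I_s|-|I_s|$ are non-negative and have sum at least $t$. There are $n^{O(1)}$ boxes, so fix one. Let $\mu$ be the product measure which selects each element of $X_s$ with probability $\rho_s$. The set $R=A\sd I$ has $|R_s|=k_s-H_s$, so
\[
\mu(R)=\exp\Bigl(-\Phi+\sum_s\lambda_s(H_s-t_s)\Bigr)\ge e^{-\Phi}.
\]
Here we used that $\lambda_s\ge\lambda$, with equality whenever $t_s>0$. This proves the first bound.

By Hoeffding's inequality, outside an event of $\mu$-measure $n^{O(1)}e^{-2\delta^2/n}$, the set $R$ meets every interval $Q$ of every $X_s$ in $\rho_s|Q|\pm\delta$ elements. In that case
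\[
2|A_s\cap[i]|-i=(1-2\rho_s)\bigl(|I_s|-|i-|I_s||\bigr)+O(\delta)
\]
for all $i$. Taking $i=n_s$ gives $|I_s|=m_s^*+O(\delta)$, so $A$ is $O(\delta)$-typical. Choose $\delta$ to be a small multiple of $\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
The upper bound on $M$ is in Lemma~\ref{lem:typical}. For the lower bound, take $T$ with $|T_s|=m_s=\lfloor m_s^*\rfloor$. Put $y_1=\lfloor\rho_1m_1\rfloor-p$, and $y_s=\lfloor\rho_sm_s\rfloor$ for $s>1$. Every $A\in\Omega$ with $|T_s\setminus A|=y_s$ for all $s$ lies in $\F_T$. Since $k_s-m_s+y_s=\rho_s(n_s-m_s)+O(1)$, the number of these sets is
\[
\prod_s\binom{m_s}{y_s}\binom{n_s-m_s}{k_s-m_s+y_s}\ge n^{-O(1)}e^\Phi .
\]
Now suppose that $|\F_T|\ge M/2$. By symmetry we may assume that $T$ is a box. By Lemma~\ref{lem:typical}, $\F_T$ has a $\Delta$-typical member for some $\Delta=O(\sqrt{n\log n})$. So $\sum_sf_s(|T_s|)\ge t-p\Delta$, which gives $|T_s|=m_s^*+O(\Delta)$.
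\end{proof}

Finally, we show that shifts can be undone, adapting the connectivity argument of~\cite{AK97}. Call a part \emph{balanced} if $n_s=2k_s$.

\begin{lem}\label{lem:unshift}
Let $|T|=t+2r$. Suppose that $2\le|T_s|\le n_s-2$ in each balanced part, and $|T_s|\le k_s$ in each other part. If $\F$ is $t$-intersecting and $S_{ij}(\F)=\F_T$, then $\F=\F_{T'}$ for some $T'$ with $|T'_s|=|T_s|$ for all $s$.
\end{lem}

\begin{proof}
The families $\F$ and $\F_T$ agree on sets containing both or neither of $i,j$. They also have the same number of members in each pair $\{C\cup\{i\},C\cup\{j\}\}$ with $i,j\notin C$. We use nothing else about the shift. So, by complementing inside balanced parts, we may assume that $|T_s|\le k_s$ for all $s$.

If $T$ contains both or neither of $i,j$, then $\F=\F_T$. Otherwise put $T^0=T\setminus\{i,j\}$. Call $C\subseteq X\setminus\{i,j\}$ a \emph{context} if $C\cup\{i\}\in\Omega$ and $|C\cap T^0|=t+r-1$. For each context, $\F$ contains exactly one of $C\cup\{i\}$ and $C\cup\{j\}$, and elsewhere it agrees with $\F_T$. Join two contexts if they cover $T^0$ and are disjoint outside $T^0$. Such contexts share only $t-1$ elements, so they must make the same choice between $i$ and $j$. It suffices to prove that this graph is connected.

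Let $n',k',m'$ denote the sizes of a part, of a context in that part, and of $T^0$ in that part, after $i$ and $j$ have been deleted. Then $m'\le k'\le n'/2$. Consider contexts $C,C'$ which differ by one of the following moves:
\begin{itemize}
\item[(a)] an exchange of two elements of $T^0_s$;
\item[(b)] an exchange of an element of $T^0$ for one outside $T^0$ in one part, together with an exchange in the opposite direction in another part;
\item[(c)] an exchange of two elements of $X_s\setminus T^0$, where $C\cap T^0_s\neq\emptyset$ if this part is balanced.
\end{itemize}
We construct a common neighbour $C''$. Choose its $t+r-1$ elements in $T^0$ to include $T^0\setminus(C\cap C')$. In case (c) with a balanced part, include also an element of $C\cap T^0_s$. This prescribes at most $r+1$ elements. In a given part, let $a$ and $b$ be the numbers of elements of $T^0$ in $C''$ and in $C\cap C'$, so that $a+b\ge m'$. We need $k'-a$ further elements outside $T^0$, avoiding the at most $k'-b$ used there by $C\cup C'$. There is room for them since $2k'-a-b\le n'-m'$. In the part where move (c) takes place one more element must be avoided, but there the last inequality is strict.

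Moves of type (b) can produce any feasible vector $(|C\cap T^0_s|)_s$, including one that is positive in all balanced parts. Moves of types (a) and (c) connect all contexts having that vector.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that the theorem fails for some $\eps$, and take a sequence of counterexamples with $n\to\infty$. After passing to a subsequence, $p$ is constant and $\rho$ and all the $\rho_s$ converge. Call a part \emph{critical} if $\rho-\rho_s\to0$.

Let $\F$ be a shifted $t$-intersecting family of size $M$, obtained from a counterexample by shifts. We will prove that, for large $n$, we have $\F=\F_T$ for some $T$ with $|T|\equiv t\pmod2$, such that $|T_s|\le k_s$ in every part that is not balanced. In a balanced part $m_s^*=k_s$. So Proposition~\ref{prop:loc} and Lemma~\ref{lem:unshift} will then show that the original family was a Frankl family too, a contradiction.

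Throughout, \emph{typical} means $n^{0.9}$-typical, and $\eta=\exp(-n^{0.79})$. By Lemma~\ref{lem:typical} and Proposition~\ref{prop:loc}, a shifted $t$-intersecting family has at most $\eta M$ members that are not typical.

\subsection{Step 1: $\F$ is very close to a Frankl family}

Define a \emph{core} $L$ and a \emph{window} $J$ by
\[
L_s=\{i\in X_s:i\le m_s^*-n^{0.91}\},\qquad J_s=\{i\in X_s:|i-m_s^*|<n^{0.91}\}.
\]
For typical $A,B\in\F$, each maximum in Lemma~\ref{lem:box} is attained at some $i=m_s^*+O(n^{0.9})$. It follows that
\begin{equation}\label{eq:window}
|A\cap L|+|B\cap L|-|L|+|A\cap B\cap J|\ge t .
\end{equation}
For each trace $C=A\cap J$ of a typical member $A\in\F$, let $\psi(C)$ be the least value of $|A\cap L|$ among typical members with that trace. Then $\psi(C)=(1-\rho)|L|+O(n^{0.9})$. Let $\G$ consist of all $A\in\Omega$ such that $\psi(A\cap J)$ is defined and $|A\cap L|\ge\psi(A\cap J)$. By \eqref{eq:window}, $\G$ is $t$-intersecting, and it contains every typical member of $\F$. Hence
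\begin{equation}\label{eq:G}
|\F\setminus\G|\le\eta M,\qquad(1-\eta)M\le|\G|\le M .
\end{equation}

Let $N(C,u)$ be the number of $A\in\Omega$ with $A\cap J=C$ and $|A\cap L|\ge u$.

\begin{claim}\label{claim:ratio}
Uniformly over $C\subseteq J$, $x\in J_s\setminus C$ and integers $u=(1-\rho)|L|+O(n^{0.91})$,
\[
\frac{N(C,u-1)}{N(C,u)}=w^{-2}+o(1),\qquad\frac{N(C\cup\{x\},u)}{N(C,u)}=w_s+o(1).
\]
\end{claim}

\begin{proof}
Put $\ell_s=|L_s|$ and $v_s=n_s-\ell_s-|J_s|=\Omega(n)$. Then
\[
N(C,u)=\sum_{\sum_s a_s\ge u}\ \prod_s\binom{\ell_s}{a_s}\binom{v_s}{g_s},\qquad\text{where }g_s=k_s-|C_s|-a_s.
\]
Recall that $\ell_s=0$ unless $\rho_s=\rho$. So, up to a factor independent of $(a_s)$, the summand is
\[
w^{2(\sum_s a_s-u)}\prod_s\Pr\bigl(\operatorname{Bin}(\ell_s,1-\rho)=a_s\bigr)\Pr\bigl(\operatorname{Bin}(v_s,\rho_s)=g_s\bigr).
\]
Take $a_s$ within $1$ of $(1-\rho)\ell_s$ for $s>1$, and choose $a_1$ so that $\sum_sa_s=u$. All deviations from the means are then $O(n^{0.91})$, and the displayed quantity is $\exp(-O(n^{0.82}))$. On the other hand, it is $\exp(-\Omega(n^{0.9}))$ whenever $|a_s-(1-\rho)\ell_s|\ge n^{0.95}$ for some $s$. So only terms with $a_s=(1-\rho)\ell_s+o(n)$ and $g_s=\rho_sv_s+o(n)$ matter. For such a term, decreasing $a_1$ by one multiplies it by
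\[
\frac{a_1}{\ell_1-a_1+1}\cdot\frac{v_1-g_1}{g_1+1}=w^{-2}+o(1),
\]
and adding $x$ to $C$ multiplies it by $g_s/(v_s-g_s+1)=w_s+o(1)$.
\end{proof}

Let $T$ consist of $L$, together with those elements of $J$ that lie in a critical part and belong to more than half of the members of $\F$. Since $\F$ is shifted, $T$ is a box. Let $\pi\in\{0,1\}$ be the parity of $|T|+t$, and put
\[
u(C)=\tfrac12(|T|+t+\pi)-|C\cap T|=(1-\rho)|L|+O(n^{0.91}).
\]
Thus $A\in\F_T$ if and only if $|A\cap L|\ge u(A\cap J)$.

\begin{claim}\label{claim:close}
We have $\pi=0$ and $|\F\setminus\F_T|=O(\eta M)$.
\end{claim}

\begin{proof}
Identify a trace $C$ with the set $R=C\sd(T\cap J)$. Let $\alpha$ and $\nu$ be the laws of $R$ for uniformly random members of $\G$ and of $\F_T$ respectively, and write $D=D(\alpha\|\nu)$. On the support of $\alpha$, define the integer $\chi(R)=u(C)-\psi(C)$. By \eqref{eq:window},
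\begin{equation}\label{eq:chi}
\chi(R)+\chi(R')\le|R\cap R'|+\pi .
\end{equation}
By Claim~\ref{claim:ratio}, the density $F=\alpha/\nu$ satisfies
\begin{equation}\label{eq:density}
F(R)=\frac{|\F_T|}{|\G|}\exp\bigl((2\lambda+o(1))\chi(R)\bigr)
\end{equation}
on the support of $\alpha$, uniformly in $R$.

The same claim gives the odds under $\nu$ that $x\in R$, conditional on all other coordinates. For $x\in J_s\setminus T$ they are $w_s+o(1)$. For $x\in J_s\cap T$ they are $w^2/w_s+o(1)$, which is again $w_s+o(1)$ because the part is critical. In a critical part we also have $\alpha(x\in R)\le1/2+o(1)$, by \eqref{eq:G} and the choice of $T$. So Lemma~\ref{lem:coupling} applies, with the limiting value of $\rho$. Averaging \eqref{eq:chi} over the resulting coupling gives, for some constant $c>0$,
\begin{equation}\label{eq:mean}
2\lambda\,\E_\alpha\chi\le\lambda\pi+(1-c)D .
\end{equation}
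Since $D=\E_\alpha\log F$, we deduce from \eqref{eq:density} that
\begin{equation}\label{eq:key}
\log\frac{|\G|}{|\F_T|}\le\lambda\pi-cD+o\bigl(\E_\alpha|\chi|\bigr).
\end{equation}
We use this inequality twice.

First, its left side is at least $\lambda\pi-o(1)$. For $\pi=0$ this is clear from \eqref{eq:G}. For $\pi=1$, pick $x\in J_1$. Replacing $T$ by $T\sd\{x\}$ lowers $u(C)$ by one when $x\in R$, and otherwise leaves it unchanged. So
\[
M\ge|\F_{T\sd\{x\}}|=\bigl(1-\rho+\rho w^{-2}+o(1)\bigr)|\F_T|=(e^\lambda+o(1))|\F_T| .
\]
Next, \eqref{eq:density} gives $\alpha(\chi=-i)\le2e^{-\lambda i}$ for $i\ge1$. Together with \eqref{eq:mean}, this shows that $\E_\alpha|\chi|=O(D+1)$. Now \eqref{eq:key} forces $D=o(1)$ and $|\G|=(e^{\lambda\pi}+o(1))|\F_T|$.

Write $D=\E_\nu(F\log F-F+1)$, where the integrand is non-negative. If $\pi=1$, then by \eqref{eq:density} the function $F$ is bounded away from $1$ everywhere, contradicting $D=o(1)$. So $\pi=0$. Then $F$ is bounded away from $1$ wherever $\chi\ne0$, and \eqref{eq:density} gives $F\log F-F+1=\Omega(F|\chi|)$. Thus $\E_\alpha|\chi|=O(D)$.

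Returning to \eqref{eq:key}, we now have $\log(1-\eta)\le-cD+o(D)$, so $D=O(\eta)$. Finally, $|\G\setminus\F_T|\le|\G|\,\alpha(\chi>0)=O(\eta M)$, and the claim follows from \eqref{eq:G}.
\end{proof}

Write $|T|=t+2r$ and $m_s=|T_s|$. Since $|\F_T|\le M=|\F|$, we have
\begin{equation}\label{eq:close}
|\F_T\setminus\F|\le|\F\setminus\F_T|\le\exp\bigl(\Phi-\Omega(n^{0.79})\bigr).
\end{equation}
Moreover $|\F_T|=(1-O(\eta))M$, so $m_s=m_s^*+O(n^{0.6})$ by Proposition~\ref{prop:loc}.

\begin{claim}\label{claim:small}
If $n_s>2k_s$ then $m_s\le k_s$.
\end{claim}

\begin{proof}
Suppose that $m_s>k_s$, and let $T'$ be obtained by deleting the last two elements of $T_s$. These lie in $J$. The family $\F_T\setminus\F_{T'}$ consists of the sets with $|A\cap T|=t+r$ containing both elements, and it has size $\Omega(M)$ by Claim~\ref{claim:ratio}. The family $\F_{T'}\setminus\F_T$ consists of the sets with $|A\cap T|=t+r-1$ containing neither.

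Fix $A\setminus X_s$, and let $a$ be the resulting value of $|A\cap T_s|$ in the first family. The ratio of the number of sets gained to the number lost is
\[
\frac{(m_s-a)(n_s-m_s-k_s+a)}{(a-1)(k_s-a+1)}
=1+\frac{(m_s-a)(n_s-2k_s)+(m_s-k_s-1)(2a-1-m_s)}{(a-1)(k_s-a+1)} .
\]
All but $\eta M$ of the lost sets are typical, and for those $a=(1-\rho)m_s+o(n)$, so the ratio is $1+\Omega(1/n)$. Therefore $|\F_{T'}|\ge|\F_T|+\Omega(M/n)>M$, which is impossible.
\end{proof}

\subsection{Step 2: $\F$ is a Frankl family}

If $m_s>k_s$ in a balanced part, take complements inside that part, in $T$ and in all members of $\F$, and reverse the order of the part. This preserves shiftedness, \eqref{eq:close} and the estimate for $m_s$, and it takes Frankl families to Frankl families. So we may assume that $m_s\le k_s$ for all $s$.

Suppose for a contradiction that $\F\not\subseteq\F_T$. We will find more sets in $\F_T\setminus\F$ than \eqref{eq:close} allows. The next claim lets us ignore small errors when constructing them.

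\begin{claim}\label{claim:repair}
Let $B\in\Omega\setminus\F_T$, and let $A\subseteq X$ satisfy $|A_s|=k_s+O(n^{0.6})$ for all $s$, $|A\cap T|\ge t+r-O(n^{0.6})$ and $|A\cap B|\le t+O(n^{0.6})$. Then there is $A'\in\F_T$ with $|A'\cap B|<t$ and $|A\sd A'|=O(n^{0.6})$.
\end{claim}

\begin{proof}
First ignore the requirement that $A'$ be close to $A$. Choose $A'\cap T$ to contain $T\setminus B$ and to have size $\max(t+r,|T\setminus B|)$. Since $m_s\le k_s\le n_s/2$ and $A'\cup B\supseteq T$, we can complete $A'$ outside $T$ so as to avoid $B$ there. Then $|A'\cap B|=(|B\cap T|-r)^+<t$.

The sets $T$ and $B$ cut each part into four pieces. The conditions $A'\in\F_T$ and $|A'\cap B|<t$ form a system of linear inequalities in the $4p$ numbers of elements that $A'$ takes from these pieces. Its matrix depends only on $p$, and we have just seen that it has an integer solution. Now we use the sensitivity theorem of Cook, Gerards, Schrijver and Tardos~\cite{CGST}. For an integer matrix $P$, it says that if $z$ is an integer solution of $Pz\le b$, and $Pz'\le b'$ has an integer solution, then the latter has one with $\|z-z'\|_\infty=O_P(\|b-b'\|_\infty+1)$. Apply this with $z$ given by $A$.
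\end{proof}

Call the sets $T_s$ and $X_s\setminus T_s$ \emph{blocks}, and divide them into $O(\sqrt n)$ intervals $Q$ in total, each of length at most $\sqrt n$. The \emph{type} of a set $A$ is the vector of densities of $A\sd T$ in these intervals. For any vector $b=(b_Q)$ of densities, write
\[
\mathcal D(b)=\sum_s\sum_{Q\subseteq X_s}|Q|\,D(b_Q\|\rho_s).
\]
Put $e(A)=t+|T|-2|A\cap T|$. For any sets $A$ and $B$,
\begin{equation}\label{eq:int}
|A\cap B|=t-\tfrac12\bigl(e(A)+e(B)\bigr)+|(A\sd T)\cap(B\sd T)| .
\end{equation}

Let $b$ be the most common type in $\F\setminus\F_T$. Fix a member $B$ of this type, and let $j=e(B)>0$. The numbers $j_s=|B_s\sd T_s|-\rho_sn_s$ have sum $j$. If $\rho_s<\rho$, then $m_s$ and $j_s$ are both $O(n^{0.6})$. There are $\exp(O(\sqrt n\log n))$ types, so \eqref{eq:tangent} gives
\begin{equation}\label{eq:upper}
\log|\F\setminus\F_T|\le\sum_Q|Q|h(b_Q)+O(n^{0.6})=\Phi-\mathcal D(b)+\lambda j+O(n^{0.6}).
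\end{equation}

\begin{claim}\label{claim:type}
Every set of type $b$ differs in $O(\sqrt n)$ elements from a member of $\F\setminus\F_T$.
\end{claim}

\begin{proof}
Order each block outwards from the boundary between $T_s$ and $X_s\setminus T_s$. Since $\F$ is shifted, moving a point of $B\sd T$ inwards within its block gives another member of $\F\setminus\F_T$. Let $B'$ have type $b$. In every initial segment of a block, the numbers of points of $B\sd T$ and $B'\sd T$ differ by at most $\sqrt n$, and the totals in each block agree.

In each block, move the outermost point of $B'\sd T$ to the innermost vacant position. Do this $\lceil\sqrt n\rceil$ times, stopping early if it would not be an inward move. Each move increases the count in every initial segment whose count is not yet as large as possible. So in the end every initial segment has at least as many points as it has for $B\sd T$. The resulting set can thus be reached from $B$ by inward moves.
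\end{proof}

For $\theta\in[0,1]$ and $Q\subseteq X_s$, define
\[
a_Q=\rho_s-\theta w_s(b_Q-\rho_s),\qquad\omega(\theta)=\sum_Q|Q|\,(a_Q+b_Q-1)^+ .
\]
At $\theta=1$ we have $a_Q=w_s(1-b_Q)$, so $\omega(1)=0$. Fix the least $\theta$ for which
\begin{equation}\label{eq:theta}
\omega(\theta)\le(1-\theta w)j/2 .
\end{equation}
Consider the sets $A\subseteq X$ such that $A\sd T$ has $\lfloor a_Q|Q|\rfloor$ points in each interval $Q$. By \eqref{eq:tangent}, their number is $\exp(\Phi-\mathcal D(a)-\theta w\lambda j+O(n^{0.6}))$.

The quantities $|A_s|$ and $e(A)$ are affine functions of the type. At $b$ they equal $k_s$ and $j$. At the vector with $\rho_s$ on every interval of $X_s$, they equal $k_s+O(n^{0.6})$ and $O(n^{0.6})$, because $m_s=m_s^*+O(n^{0.6})$. Since the parts with $w_s\ne w$ contain only $O(n^{0.6})$ elements of $T$, our sets $A$ satisfy
\[
|A_s|=k_s+O(n^{0.6}),\qquad e(A)=-\theta wj+O(n^{0.6}).
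\]
For each such $A$ there is a set $B'$ of type $b$ with $|(A\sd T)\cap(B'\sd T)|\le\omega(\theta)$. By \eqref{eq:int} and \eqref{eq:theta}, we have $|A\cap B'|\le t+O(n^{0.6})$. By Claim~\ref{claim:type}, the same bound holds with $B'$ replaced by a member of $\F\setminus\F_T$. Claim~\ref{claim:repair} now gives a set $A'\in\F_T\setminus\F$ with $|A\sd A'|=O(n^{0.6})$. Each $A'$ arises from at most $\exp(O(n^{0.7}))$ sets $A$, so
\begin{equation}\label{eq:lower}
\log|\F_T\setminus\F|\ge\Phi-\mathcal D(a)-\theta w\lambda j-O(n^{0.7}).
\end{equation}

If $\theta=0$, then $\mathcal D(a)=0$, and \eqref{eq:lower} contradicts \eqref{eq:close}. If $\theta>0$, then equality holds in \eqref{eq:theta}. Summing Lemma~\ref{lem:partner} over the intervals, with weights $|Q|$, then gives
\[
\mathcal D(a)+(1+\theta w)\lambda j\le(1-c)\mathcal D(b).
\]
So \eqref{eq:lower} becomes
\[
\log|\F_T\setminus\F|\ge\Phi-\mathcal D(b)+\lambda j+c\,\mathcal D(b)-O(n^{0.7}).
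\]
Comparing this with \eqref{eq:upper} and the first inequality in \eqref{eq:close}, we get $\mathcal D(b)=O(n^{0.7})$. But then $\log|\F_T\setminus\F|\ge\Phi-O(n^{0.7})$, which again contradicts \eqref{eq:close}.

Thus $\F\subseteq\F_T$, and equality holds by maximality. Together with Claim~\ref{claim:small}, this completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}

We have determined the largest $t$-intersecting multi-part families when the numbers $k_s$, $t$ and $k-t$ are all linear in $n$. This does not settle the question of~\cite{KSV} for all parameters. We conjecture that some Frankl family is extremal whenever $k_s\le n_s/2$ for all $s$ and $1\le t\le k$.

Two cases appear to need further ideas. The first is that of many small parts. Lemma~\ref{lem:coupling} needs conditional probabilities that are nearly constant on the window, and this fails inside a part of bounded size. Already powers of $\binom{[4]}2$ would be interesting. The second is the case where $\rho\to1/2$, for instance $t=2$ with all parts balanced. There the constant in Lemma~\ref{lem:coupling} tends to zero.

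Finally, our use of compactness gives no explicit value of $n_0$, and we have proved approximate structure only for shifted families. It would be interesting to have a quantitative stability theorem for arbitrary $t$-intersecting subfamilies of $\Omega$.

\end{document}
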